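\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{TABC}{Theorem}
\renewcommand{\theTABC}{\Alph{TABC}}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{ML}[LEM]{Main Lemma}
\newtheorem*{COR*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\vv}{\mathfrak v}
\newcommand{\ab}{\mathfrak a}
\newcommand{\tor}{\mathfrak t}
\newcommand{\sem}{\mathfrak s}
\newcommand{\M}{\mathcal M_1}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\scal}{sc}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\spn}{span}

\title[A short proof of Graev's criterion]{A short proof of Graev's criterion for invariant Einstein metrics on a compact homogeneous space}
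\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graev showed that a connected homogeneous space $G/H$ of a compact Lie group carries an invariant Einstein metric whenever its nerve, a compact polyhedron built from flags of intermediate subalgebras, is not contractible. We give a short proof. An explicit formula in the eigenspaces of a metric, followed by a neighbourhood retraction, maps the metrics of large scalar curvature onto the nerve. This replaces the butterflies and their retraction theorems. The curvature estimates come from an elementary lemma on subspaces close to an abelian subalgebra. Together with a weighted trace of the Ricci tensor, the same lemma gives an algebraic proof of the Palais--Smale theorem of B\"ohm, Wang and Ziller, so Cheeger--Colding theory is not needed either.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

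\section{Introduction. Graev's existence criterion and its proof}\label{s:1}

Our subject is a topological condition which guarantees that the Einstein equation $\ric(g)=\lambda g$ has an invariant solution on a compact homogeneous manifold.

Let $G$ be a compact Lie group and $H$ a closed subgroup such that $G/H$ is connected, of dimension $n\ge1$. The groups themselves may be disconnected. Choose an $\Ad(G)$-invariant inner product $Q$ on $\g$ and put $\m=\h^\perp$. Fix also a closed subgroup $A$ with $H\subset A\subset\Norm_G(\h)$; the principal case is $A=H$. Let $\M$ be the manifold of $G$-invariant metrics given on $\m$ by $g=Q(P\,\cdot,\cdot)$, where $P$ is symmetric and positive definite, commutes with $\Ad(A)$, and has determinant $1$. We identify $g$ with $P$. The Einstein metrics in $\M$ are the critical points of the scalar curvature $\scal\colon\M\to\mathbb R$.

Call a subspace $\vv\supset\h$ of $\g$ \emph{toral} if $[\vv,\vv]\subset\h$. As in \cite{Bo,Gr}, consider three families of subalgebras:
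\begin{description}
\item[1)] the family $\N$ of all non-toral $\Ad(A)$-invariant subalgebras $\kk$ with $\h\subsetneq\kk\subsetneq\g$;
\item[1*)] the members of $\N$ with $\kk=[\kk,\kk]+\h$;
\item[2)] the members of $\N$ that are generated by minimal members of $\N$.
\end{description}
The families 3) and 4) of \cite{Gr} are 1) and 2) for the closed group $A$ generated by $H$ and a maximal torus of $\Norm_{G^0}(H^0)$.

Write $\chi^{\kk}$ for the orthogonal projector of $\m$ onto $\kk^\perp$. The \emph{nerve} $\|\K\|$ of a family $\K$ is the union of the simplices
\[
\operatorname{conv}\{\chi^{\kk_1},\dots,\chi^{\kk_m}\},\qquad
\kk_1\subsetneq\dots\subsetneq\kk_m,\quad \kk_a\in\K ,
\]
with the topology induced from $\operatorname{End}(\m)$. The empty set counts as non-contractible.

Wang and Ziller \cite{WZ} found the first existence theorem in terms of intermediate subalgebras, and B\"ohm, Wang and Ziller \cite{BWZ} proved the graph theorem. B\"ohm \cite{Bo} showed that an invariant Einstein metric exists if $\K$ is finite and $\|\K\|$ is not contractible. Graev \cite{Gr} removed the finiteness assumption. The closest work to ours is the detailed account of Graev's theorem by B\"ohm and Kerr \cite{BK}. The proof in \cite{Gr,BK} has three substantial parts:
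\begin{itemize}
\item[(i)] a set of directions in $T_Q\M$ is assembled from pieces called butterflies and is deformed to the nerve by two retraction theorems;
\item[(ii)] the scalar curvature is bounded above far out in the directions away from this set, by means of the \L ojasiewicz inequality;
\item[(iii)] the Palais--Smale condition is quoted from \cite[Theorem A]{BWZ}, whose proof rests on Cheeger--Colding theory.
\end{itemize}

We replace (i) and (ii) by Theorem~\ref{A}, and (iii) by Theorem~\ref{B}. For $\chi\in\|\N\|$ and $0<s\le1$, let $\iota_s(\chi)\in\M$ be the positive multiple of $s\cdot1_\m+(1-s)\chi$ with determinant $1$. In particular, $\iota_1(\chi)=Q$.

\begin{TABC}\label{A}
Suppose that $[\g,\g]\not\subset\h$. There are constants $0<\sigma_0<\Lambda$ with the following properties.
\begin{itemize}
\item[(a)] $\scal(Q)\ge\sigma_0$, and $\scal(\iota_s(\chi))\ge\sigma_0\,s^{-1/n}$ for all $\chi\in\|\N\|$ and $0<s\le 1$.
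\item[(b)] There is a continuous map $R\colon\{g\in\M:\scal(g)\ge\Lambda\}\to\|\N\|$ such that $R(\iota_s(\chi))=\chi$ whenever $s<1$ and $\scal(\iota_s(\chi))\ge\Lambda$.
\end{itemize}
\end{TABC}

\begin{TABC}\label{B}
For $0<b\le b'$, the set $\{g\in\M: b\,g\le\ric(g)\le b'g\}$ is compact.
\end{TABC}

Theorem~\ref{B} implies the Palais--Smale condition on $\{\scal\ge\varepsilon\}$ for every $\varepsilon>0$. An algebraic proof of that condition is asked for in the introductions of \cite{Pe} and \cite{BK}, and \S\ref{s:4} gives one. For isotropy representations without multiplicities, Graev \cite{Gr2} had proved algebraically that the set of Einstein metrics in $\M$ is compact.

The two theorems yield the main result of \cite{Gr}, which is Theorem~C there as well.

\begin{TABC}[Graev]\label{C}
Let $\K$ be one of the families {\rm 1), 1*), 2)}. Then $\|\K\|$ is compact. If it is not contractible, then $\M$ contains an Einstein metric.
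\end{TABC}

For $A=H$ and $\K$ of type 1*) or 2), form a graph whose vertices are the orbits of $\Norm_G(H)^0$ in $\K$. Two orbits are adjacent if a member of one lies in a member of the other.

\begin{COR*}[Graev's version of the graph theorem]
If this graph is disconnected, then $G/H$ has an invariant Einstein metric.
\end{COR*}

Several ingredients are taken from earlier work. The deformation of a cone over the nerve is B\"ohm's argument \cite[\S8]{Bo}, and Theorem~\ref{A}(a) is a variant of \cite[Prop.~5.6]{Bo}. The description of the nerve by projectors is that of \cite{Gr}. Finding subalgebras at large gaps in the spectrum of a metric goes back to \cite{WZ,BWZ}. Lemma~\ref{L:toral} and Proposition~\ref{P:gap} are sequential counterparts of B\"ohm's upper estimates; see \cite[\S4.4]{BK}. Pediconi \cite{Pe} showed that the shrinking directions of a divergent sequence with bounded sectional curvature converge to a toral subalgebra. Our proof of Theorem~\ref{B} passes through the same conclusion. For Palais--Smale sequences he obtains the curvature bound from the gap theorem of \cite{BLS}, where we use Lemma~\ref{L:trace}.

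The new ingredients are Lemma~\ref{L:trace}, the Main Lemma~\ref{L:main} with its elementary proof, and the map \eqref{e:F}. Apart from basic Lie theory, we quote only standard curvature formulas and the fact that compact semi-algebraic sets are neighbourhood retracts. For the families 1*) and 2) we also quote the finiteness of the number of conjugacy classes of semisimple subalgebras. The auxiliary space $X_\varepsilon$ of \cite{Gr} and the theorems about it play no role.

In \S\ref{s:2} we deduce Theorem~\ref{C} and the corollary. Notation and curvature formulas are set up in \S\ref{s:3}. Theorem~\ref{B} is proved in \S\ref{s:4} and Theorem~\ref{A} in \S\ref{s:5}. The appendix, \S\ref{s:6}, compares the three nerves. Sections \ref{s:3}--\ref{s:6} do not depend on \S\ref{s:2}.

\section{Proof of Theorem C. The graph theorem}\label{s:2}

\subsection{Proof of the criterion}
The nerve $\|\N\|$ is compact (Lemma~\ref{L:nerve}), and $\|\K\|$ is a retract of it (Proposition~\ref{P:fam}). So $\|\K\|$ is compact, and it is contractible if $\|\N\|$ is. It remains to show that $\|\N\|$ is contractible when $\M$ contains no Einstein metric.

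Assume that there is no such metric. Then $[\g,\g]\not\subset\h$, since otherwise $Q$ is Ricci-flat by \eqref{e:ric} and \eqref{e:toral} below. Take $\sigma_0$, $\Lambda$ and $R$ from Theorem~\ref{A}.

The traceless Ricci tensor $\ric^0(g)$ is $\Ad(A)$-invariant, so it is tangent to $\M$, and it never vanishes. Consider the equation
\[
\dot g=-\ric^0(g)/|\ric^0(g)|_g .
\]
Its solutions satisfy $-g\le\dot g\le g$, so it defines a flow $\Phi_t$ on $\M$ for all times. By the first variation formula \cite[4.17]{Be},
\[
\tfrac{d}{dt}\scal(g)=-\langle\ric(g),\dot g\rangle_g=|\ric^0(g)|_g .
\]
The subset of $\{\sigma_0\le\scal\le\Lambda\}$ on which $|\ric^0|\le\sigma_0/(2n)$ is compact by Theorem~\ref{B}. Hence $|\ric^0|\ge\delta$ on $\{\sigma_0\le\scal\le\Lambda\}$ for some $\delta>0$. With $t_0=\Lambda/\delta$ we obtain
\[
\Phi_{t_0}\{\scal\ge\sigma_0\}\subset\{\scal\ge\Lambda\}.
\]
In particular, $\|\N\|$ contains the point $R(\Phi_{t_0}Q)$. Choose $s_0<1$ with $\sigma_0s_0^{-1/n}\ge\Lambda$. By Theorem~\ref{A}, the maps
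\[
R\circ\Phi_t\circ\iota_{s_0}\quad(0\le t\le t_0),\qquad
R\circ\Phi_{t_0}\circ\iota_s\quad(s_0\le s\le1)
\]
are defined on all of $\|\N\|$. Taken in succession, they form a homotopy from the identity to the constant map with value $R(\Phi_{t_0}Q)$. \qed

\subsection{Proof of the corollary}
By Proposition~\ref{P:fam}, the graph has finitely many vertices, and each of them is a compact orbit. If the graph is disconnected, then $\K$ is the disjoint union of two non-empty compact families $\K'$ and $\K''$, and no flag meets both. So $\|\K\|$ is the disjoint union of the non-empty compact sets $\|\K'\|$ and $\|\K''\|$, and Theorem~\ref{C} applies. \qed

\section{Definitions and curvature formulas}\label{s:3}

\subsection*{Adapted bases}
Let $\Cas=-\sum_\alpha\ad(\zeta_\alpha)^2|_\m$, where $(\zeta_\alpha)$ is a $Q$-orthonormal basis of $\h$. This operator commutes with every invariant metric $P$. A $Q$-orthonormal basis $e_1,\dots,e_n$ of $\m$ is \emph{adapted} to $P$ if
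\[
Pe_i=x_ie_i,\qquad 0<x_1\le\dots\le x_n,\qquad \Cas e_i=\kappa_ie_i .
\]
The numbers $\kappa_i=\sum_\alpha|[\zeta_\alpha,e_i]|^2$ lie in a finite set independent of $P$. The structure constants $c_{ijk}=Q([e_i,e_j],e_k)$ are uniformly bounded and skew-symmetric in all three indices. On $\M$ we have $x_n\ge1$.

Put $\vv_p=\h+\spn(e_1,\dots,e_p)$. Since $[\h,\m]\subset\m$,
\begin{equation}\label{e:toral}
\vv_p\text{ is toral}\iff \kappa_i=0\ \text{ and }\ c_{ijk}=0\quad\text{for all }i,j\le p\text{ and all }k .
\end{equation}
In this case $\spn(e_1,\dots,e_p)$ is abelian, because $Q([e_i,e_j],\h)=Q(e_i,[e_j,\h])=0$ for $i,j\le p$.

\subsection*{The Ricci tensor, one triple at a time}
Let $r_k=\ric(e_k,e_k)/x_k$. Formula \cite[7.38]{Be} reads
\[
r_k=\frac{|\ad e_k|^2}{2x_k}-\frac12\sum_{i,j}c_{ijk}^2\frac{x_i}{x_jx_k}+\frac14\sum_{i,j}c_{ijk}^2\frac{x_k}{x_ix_j}.
\]
Here and below $|\cdot|$ on operators is the Hilbert--Schmidt norm for $Q$. Substituting $|\ad e_k|^2=2\kappa_k+\sum_{i,j}c_{ijk}^2$ gives
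\begin{equation}\label{e:ric}
r_k=\frac{\kappa_k}{x_k}+\frac14\sum_{i,j}c_{ijk}^2\,\frac{x_k^2-(x_i-x_j)^2}{x_ix_jx_k}.
\end{equation}
For a triple $i<j<k$ put
\[
\tau=\frac{c_{ijk}^2}{2x_ix_jx_k},\quad u=x_j+x_k-x_i,\quad v=x_i+x_k-x_j,\quad w=x_i+x_j-x_k .
\]
By \eqref{e:ric}, this triple contributes
\begin{equation}\label{e:triple}
\tau uv\ \text{ to }r_k,\qquad \tau uw\ \text{ to }r_j,\qquad \tau vw\ \text{ to }r_i ,
\end{equation}
just as in Milnor's formula for three-dimensional unimodular groups \cite{Mi}. Since $uv+uw+vw=4x_ix_j-w^2$, we get
\begin{equation}\label{e:sc}
\scal=\sum_i\frac{\kappa_i}{x_i}+\sum_{i<j<k}c_{ijk}^2\Bigl(\frac2{x_k}-\frac{w^2}{2x_ix_jx_k}\Bigr).
\end{equation}

Of the three contributions \eqref{e:triple}, the one to the largest index is non-negative and dominates the other two. Rapidly growing weights therefore prevent cancellation.

\begin{LEM}\label{L:trace}
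For every invariant metric,
\[
\sum_k2^kr_k\ \ge\ \sum_k\frac{\kappa_k}{x_k}+\sum_{i<j<k}\frac{c_{ijk}^2}{x_j}.
\]
\end{LEM}

\begin{proof}
From $x_i\le x_j\le x_k$ we get $u\ge v\ge|w|$, $u\ge x_k$ and $v\ge x_i$. So the triple $i<j<k$ contributes to the left side at least
\[
(2^k-2^j-2^i)\,\tau uv\ \ge\ 2\tau x_ix_k=c_{ijk}^2/x_j .\qedhere
\]
\end{proof}

\section{Toral gaps. The Palais--Smale condition}\label{s:4}

\subsection*{Subspaces close to an abelian subalgebra}

\begin{ML}\label{L:main}
Let subspaces $V_\nu\subset\g$ converge to an abelian subalgebra $\ab$, and let $\pi_\nu$ be the orthogonal projector onto $V_\nu$. Then, for all sufficiently large $\nu$,
\[
|\pi_\nu\ad(\xi)\,\pi_\nu|\le|(1-\pi_\nu)\ad(\xi)\,\pi_\nu|\qquad\text{for every }\xi\in\g .
\]
\end{ML}

\begin{proof}
Suppose that the inequality fails for elements $\xi_\nu$ along a subsequence. Scale them so that $L_\nu=\ad(\xi_\nu)\pi_\nu$ has norm $1$, and pass to a limit $L$. If $\pi$ is the projector onto $\ab$, then $L=L\pi$ and $|\pi L|^2\ge\frac12$.

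Let $\eta\in\ab$ have the same centralizer in $\g$ as $\ab$. This holds off the kernels of the non-zero weights of $\ab$, hence on a dense subset of $\ab$. Choose maximal abelian subalgebras $\tor_\nu\ni\pi_\nu\eta$. A subsequence converges to an abelian subalgebra $\tor\ni\eta$, which is maximal because its dimension is the rank of $\g$. As $\tor$ commutes with $\eta$, it commutes with $\ab$, and so $\ab\subset\tor$.

By the invariance of $Q$, the vector $L_\nu\eta=[\xi_\nu,\pi_\nu\eta]$ is orthogonal to $\tor_\nu$. Therefore $L\eta\perp\tor$, and $\pi L\eta=0$. By density $\pi L=\pi L\pi=0$, a contradiction.
\end{proof}

\subsection*{Gaps}
Call a sequence in $\M$, with chosen adapted bases, \emph{regular} if the $\kappa_i$ are constant, the $e_i$ converge, and all $x_i$ and $x_{i+1}/x_i$ converge in $[0,\infty]$. Every sequence has a regular subsequence. We omit the sequence index. Inequalities are meant for all sufficiently late terms, and $C$ denotes various constants independent of the term.

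Let $\bar\vv_p$ be the limit of $\vv_p$. An index $1\le p<n$ is a \emph{gap} if $x_{p+1}/x_p\to\infty$. At a gap, $\vv_p\cap\m$ is a sum of eigenspaces of $P$, so $\vv_p$ and $\bar\vv_p$ are $\Ad(A)$-invariant. The gap is \emph{toral} if $\bar\vv_p$ is toral. Put
\[
E_p=\sum_{i\le p}\frac{\kappa_i}{x_i}+\sum_{i<j<k\le p}\frac{2c_{ijk}^2}{x_k},
\qquad
D_p=\sum_{i<j\le p<k}c_{ijk}^2\frac{x_k}{x_ix_j}.
\]

\begin{LEM}\label{L:toral}
At a toral gap, $E_p\le\frac1{16}D_p$.
\end{LEM}

\begin{proof}
By \eqref{e:toral}, $\kappa_i=0$ for $i\le p$, and $V=\spn(e_1,\dots,e_p)$ converges to an abelian subalgebra. For $i\le p$ the vector $e_i$ commutes with $\h$, so $[e_i,\g]\subset\m$. The Main Lemma with $\xi=e_i$ then says that
\[
\sum_{j,k\le p}c_{ijk}^2\le\sum_{j\le p<k}c_{ijk}^2 .
\]
Divide by $x_i$ and sum over $i\le p$:
\[
E_p\le\sum_{i,j,k\le p}\frac{c_{ijk}^2}{x_i}\le\sum_{i,j\le p<k}\frac{c_{ijk}^2}{x_i}\le\frac{2x_p}{x_{p+1}}\,D_p .
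\]
The factor in front of $D_p$ tends to $0$.
\end{proof}

\subsection*{Proof of Theorem \ref{B}}
The set in question is closed in $\M$. As $\det P=1$, it suffices to bound $x_1$ away from $0$ on it. Suppose instead that it contains a regular sequence with $x_1\to0$. Since $x_n\ge1$, there is a gap $p$ such that $x_p\to0$ and $x_{p+1}$ is bounded away from $0$.

The $r_k$ are bounded, so Lemma~\ref{L:trace} gives $\kappa_i\le Cx_i$, and $c_{ijk}^2\le Cx_j$ for $i<j<k$. Thus $\kappa_i=0$ for $i\le p$, and every structure constant with two indices $\le p$ tends to $0$. By \eqref{e:toral}, the gap $p$ is toral.

We estimate $r_1+\dots+r_p$ by means of \eqref{e:triple}, sorting the triples $i<j<k$ by their position relative to $p$.
\begin{itemize}
\item The terms $\kappa_i/x_i$ and the triples with $k\le p$ contribute at most $E_p$, as in \eqref{e:sc}.
\item A triple with $j\le p<k$ contributes $\tau(u+v)w=c_{ijk}^2w/(x_ix_j)$. Here $x_k\ge4x_j$, so $w\le-x_k/2$. The total is at most $-D_p/2$.
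\item A triple with $i\le p<j$ contributes $\tau vw=\tau\bigl(x_i^2-(x_k-x_j)^2\bigr)\le Cx_p/x_{p+1}^2$.
\end{itemize}
With Lemma~\ref{L:toral} we obtain
\[
0<pb\le r_1+\dots+r_p\le E_p-\tfrac12D_p+C\frac{x_p}{x_{p+1}^2}\le C\frac{x_p}{x_{p+1}^2}\longrightarrow0,
\]
a contradiction. \qed

\section{The retraction onto the nerve}\label{s:5}

\subsection*{Metrics of large scalar curvature}

\begin{PROP}\label{P:gap}
A regular sequence with $\scal\to+\infty$ has a gap $q$ such that $\bar\vv_q\in\N$.
\end{PROP}

\begin{proof}
Let $p$ be the largest toral gap. If there is none, put $p=0$ and $E_0=D_0=0$. Let $D$ be the sum of $c_{ijk}^2x_k/(x_ix_j)$ over the triples $i<j<k$ with $x_k\ge4x_j$. Then $D\ge D_q$ for every gap $q$. These triples have $w^2\ge x_k^2/4$, so \eqref{e:sc} and Lemma~\ref{L:toral} give
\[
\scal\le E_p+\frac{C}{x_{p+1}}-\frac D8\le\frac{C}{x_{p+1}}-\frac D{16}.
\]
It follows that $x_{p+1}\to0$ and $D\le C/x_{p+1}$.

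Since $x_n\ge1$, there is a gap $q>p$. Take the smallest one. Then $x_q\le Cx_{p+1}$, and hence $D_q\le C/x_q$. For $i<j\le q<k$ this yields
\[
c_{ijk}^2\le\frac{x_q^2}{x_{q+1}}\,D_q\le C\frac{x_q}{x_{q+1}}\longrightarrow0 .
\]
So the $\Ad(A)$-invariant subspace $\bar\vv_q$ is a subalgebra. It lies strictly between $\h$ and $\g$, and it is not toral because $q>p$.
\end{proof}

\subsection*{The nerve}
Let $\chi=\sum_at_a\chi^{\kk_a}\in\|\N\|$, where $\kk_1\subsetneq\dots\subsetneq\kk_m$ and all $t_a>0$. Put $\kk_0=\h$ and $\kk_{m+1}=\g$. Then
\begin{equation}\label{e:spec}
\chi\ \text{ acts on }\ \kk_{a+1}\cap\kk_a^\perp\ \text{ as the scalar }\ t_1+\dots+t_a\qquad(0\le a\le m).
\end{equation}
In particular, $\chi$ determines its flag and its weights.

Let $Y$ be the space of tuples $(t_1,\dots,t_n;\kk_1\subset\dots\subset\kk_n)$ with $\kk_a\in\N$, $t_a\ge0$ and $\sum t_a=1$. Repetitions are allowed. The nerve is the image of $Y$ under the map $\sum t_a\chi^{\kk_a}$.

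\begin{LEM}\label{L:nerve}
The spaces $\N$, $Y$ and $\|\N\|$ are compact. There is a retraction $\rho\colon U\to\|\N\|$ of an open neighbourhood $U$ of $\|\N\|$ in $\operatorname{End}(\m)$.
\end{LEM}

\begin{proof}
Let $\kk_\nu\in\N$ converge in a Grassmannian, and put $p=\dim(\kk_\nu/\h)$. The limit is an invariant subalgebra of the same dimension, so we only have to show that it is not toral. For a regular subsequence of the metrics $\iota_{1/\nu}(\chi^{\kk_\nu})$, the index $p$ is a gap with $\vv_p=\kk_\nu$. Since $\kk_\nu$ is a subalgebra, $D_p=0$. If the gap were toral, Lemma~\ref{L:toral} would give $E_p=0$, and $\kk_\nu$ would be toral by \eqref{e:toral}. Hence $\N$ is compact, and so are $Y$ and $\|\N\|$.

In terms of the projectors $\chi^{\kk_a}$, the space $Y$ is defined by polynomial equations and inequalities. By the Tarski--Seidenberg theorem its image $\|\N\|$ is semi-algebraic. A compact semi-algebraic set is triangulable \cite[Theorem 9.2.1]{BCR}, and a compact, locally contractible subset of a Euclidean space is a retract of a neighbourhood \cite[Theorem A.7]{Ha}.
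\end{proof}

\subsection*{Proof of Theorem \ref{A}(a)}
For $\kk\in\N\cup\{\g\}$ and an orthonormal basis $e_1,\dots,e_p$ of $\kk\cap\m$, put
\[
\sigma(\kk)=\operatorname{tr}(\Cas|_{\kk\cap\m})+\frac32\sum_{i<j<k\le p}c_{ijk}^2 .
\]
This number does not depend on the basis. It is continuous in $\kk$, and positive by \eqref{e:toral}. Let $\sigma_0>0$ be its minimum on the compact set $\N\cup\{\g\}$. By \eqref{e:sc}, $\scal(Q)=\sigma(\g)\ge\sigma_0$.

Now let $s<1$ and $P=s\cdot1_\m+(1-s)\chi$, with $\chi$ as in \eqref{e:spec}. If $i<j<k$ and $x_j<x_k$, then some $\kk_a$ contains $e_i$ and $e_j$ and is orthogonal to $e_k$, so $c_{ijk}=0$. The remaining triples have $x_j=x_k$ and $w=x_i$. For them the bracket in \eqref{e:sc} equals
\[
\frac2{x_k}-\frac{x_i}{2x_k^2}\ge\frac3{2x_k}.
\]
Keeping only the terms with all basis vectors in $\kk_1$, where $P=s$, we find $\scal(P)\ge\sigma(\kk_1)/s$. Also $x_1=s$ and $x_n=1$, so $\det P\ge s^{n-1}$. Therefore
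\[
\scal(\iota_s(\chi))=(\det P)^{1/n}\scal(P)\ge\sigma_0\,s^{-1/n}.
\]
This proves (a). \qed

\subsection*{Proof of Theorem \ref{A}(b)}
If $\N$ is empty, Proposition~\ref{P:gap} shows that $\scal$ is bounded above, and any large $\Lambda$ will do. Assume that $\N\ne\varnothing$.

For $g\in\M$ and $1\le p<n$, let $\chi_p$ be the orthogonal projector onto $\spn(e_{p+1},\dots,e_n)$. Let $d_p$ be its distance from the compact set $\{\chi^\kk:\kk\in\N\}$. Given $\varepsilon>0$, define
\begin{equation}\label{e:F}
\mu_p=(x_{p+1}-x_p)\max\Bigl(0,\,1-\frac{d_p}\varepsilon\Bigr),\qquad
F_\varepsilon(g)=\frac{\sum_p\mu_p\chi_p}{\sum_p\mu_p}.
\end{equation}
Where $x_{p+1}>x_p$, the operator $\chi_p$ is a spectral projector of $P$, so it is independent of the basis and continuous in $g$. Elsewhere $\mu_p=0$. As $\chi_p$ is bounded, both $\mu_p$ and $\mu_p\chi_p$ are continuous on $\M$. Thus $F_\varepsilon$ is continuous on the open set $\Omega_\varepsilon=\{\sum_p\mu_p>0\}$. We check three properties.

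\smallskip
\emph{For small $\varepsilon$, we have $F_\varepsilon(\Omega_\varepsilon)\subset U$.}
Otherwise there are $\varepsilon\to0$ and $g\in\Omega_\varepsilon$ with $F_\varepsilon(g)\notin U$. Pass to a subsequence along which the bases converge and the weights $\mu_p/\sum_l\mu_l$ converge to numbers $t_p$. If $t_p>0$, then $d_p<\varepsilon$ for late terms, and so $\bar\vv_p\in\N$. The spaces $\bar\vv_p$ are nested. Hence $F_\varepsilon(g)$ converges to a point of $\|\N\|$, which is impossible because $U$ is open. Fix such an $\varepsilon$.

\smallskip
\emph{For large $\Lambda$, we have $\{\scal\ge\Lambda\}\subset\Omega_\varepsilon$.}
Otherwise there is a regular sequence outside $\Omega_\varepsilon$ with $\scal\to+\infty$. At the gap $q$ of Proposition~\ref{P:gap} we have $x_{q+1}>x_q$ and $d_q\to0$. So $\mu_q>0$ for late terms, a contradiction. Fix such a $\Lambda>\sigma_0$.

\smallskip
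\emph{For $s<1$, we have $F_\varepsilon(\iota_s(\chi))=\chi$.}
By \eqref{e:spec}, the eigenvalues of $\iota_s(\chi)$ jump exactly at the indices $p=\dim(\kk_a/\h)$, $1\le a\le m$, by amounts proportional to $t_a$. At these indices $\chi_p=\chi^{\kk_a}$ and $d_p=0$.

\smallskip
The map $R=\rho\circ F_\varepsilon$ has the required properties. \qed

\section{Appendix. On the smaller families of subalgebras}\label{s:6}

This section is needed only for the families 1*) and 2). Let $Z$ be the identity component of the centralizer of $A$ in $G$. It acts on each of the three families. For the finiteness assertion below, compare \cite[Prop.~4.2]{BWZ}.

\begin{PROP}\label{P:fam}
Let $\K$ be the family {\rm 1*)} or {\rm 2)}. Then $\K$ consists of finitely many $Z$-orbits, and $\|\K\|$ is a retract of $\|\N\|$.
\end{PROP}

\begin{proof}
We use the classical fact that $\g$ has only finitely many $\Ad(G)$-conjugacy classes of semisimple subalgebras; it follows from their rigidity \cite{Ri}. Each class is a compact homogeneous manifold $O$. The fixed points of $A$ in $O$ form a compact submanifold, with tangent space $(T_\sem O)^A$ at $\sem$. Since $A$ is compact, the equivariant surjection $\g\to T_\sem O$ maps $\g^A=\operatorname{Lie}Z$ onto $(T_\sem O)^A$. So the $Z$-orbits are open in the fixed set. Hence the $\Ad(A)$-invariant semisimple subalgebras form finitely many $Z$-orbits.

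For $\kk\in\N$, the subalgebra $\sem=[\kk,\kk]$ is semisimple and $\Ad(A)$-invariant. The subalgebra $\kk'=\sem+\h$ has $[\kk',\kk']=\sem$, so it belongs to the family 1*). In particular, a minimal member of $\N$ equals its own $\kk'$. It follows that $\kk$ and $\kk'$ contain the same minimal members of $\N$.

In case 1*) put $\gamma(\kk)=\kk'$. In case 2) let $\gamma(\kk)$ be the subalgebra generated by the minimal members of $\N$ contained in $\kk$. In both cases $\gamma\colon\N\to\K$ preserves inclusions, is $Z$-equivariant, and is the identity on $\K$. Moreover, $\gamma(\kk)$ depends only on $[\kk,\kk]$. This proves the finiteness assertion.

Next, $\gamma$ is continuous. Let $\kk_\nu\to\kk$ in $\N$. Every subsequence has a further subsequence along which the centres of the $\kk_\nu$ converge and $[\kk_\nu,\kk_\nu]=\Ad(z_\nu)\sem$, with $\sem$ fixed and $z_\nu\to z$ in $Z$. Then $\kk$ is the sum of $\Ad(z)\sem$ and a central ideal, so $[\kk,\kk]=\Ad(z)\sem$. Therefore
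\[
\gamma(\kk_\nu)=\Ad(z_\nu)\gamma(\sem+\h)\longrightarrow\Ad(z)\gamma(\sem+\h)=\gamma(\kk).
\]

Finally, consider the continuous map $Y\to\|\K\|$ given by $\sum_at_a\chi^{\gamma(\kk_a)}$. By \eqref{e:spec} it is constant on the fibres of $Y\to\|\N\|$, which is a quotient map because $Y$ is compact. The induced map $\|\N\|\to\|\K\|$ is the desired retraction.
\end{proof}

\begin{thebibliography}{BWZ}

\bibitem[Be]{Be} A.~L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[Bo]{Bo} C. B\"ohm, \emph{Homogeneous Einstein metrics and simplicial complexes}, J. Differential Geom. \textbf{67} (2004), 79--165.

\bibitem[BK]{BK} C. B\"ohm, M.~M. Kerr, \emph{Homogeneous Einstein metrics and butterflies}, Ann. Global Anal. Geom. \textbf{63} (2023); arXiv:2107.06609.

\bibitem[BLS]{BLS} C. B\"ohm, R. Lafuente, M. Simon, \emph{Optimal curvature estimates for homogeneous Ricci flows}, Int. Math. Res. Not. (2019), 4431--4468.

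\bibitem[BWZ]{BWZ} C. B\"ohm, M. Wang, W. Ziller, \emph{A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. \textbf{14} (2004), 681--733.

\bibitem[Gr]{Gr} M.~M. Graev, \emph{The existence of invariant Einstein metrics on a compact homogeneous space}, Trans. Moscow Math. Soc. \textbf{73} (2012), 1--28; arXiv:1110.3839.

\bibitem[Gr2]{Gr2} M.~M. Graev, \emph{On the compactness of the set of invariant Einstein metrics}, arXiv:1207.3034.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem[Mi]{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem[Pe]{Pe} F. Pediconi, \emph{Diverging sequences of unit volume invariant metrics with bounded curvature}, Ann. Global Anal. Geom. \textbf{56} (2019), 519--553; arXiv:1812.08074.

\bibitem[Ri]{Ri} R.~W. Richardson, \emph{A rigidity theorem for subalgebras of Lie and associative algebras}, Illinois J. Math. \textbf{11} (1967), 92--110.

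\bibitem[WZ]{WZ} M. Wang, W. Ziller, \emph{Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. \textbf{84} (1986), 177--194.

\end{thebibliography}

\end{document}
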